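\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Wang's area conjecture near $\overline{\mathbb{B}^{n}}$]{Wang's boundary area conjecture for manifolds of almost maximal inradius}
\maketitle
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Beckner's sharp trace inequalities \cite{B} on the unit ball lead to the boundary value problem
\begin{equation}
\begin{array}{ccc}
\Delta u=0 & \text{on} & M, \\
\frac{\partial u}{\partial \nu }+au=u^{q} & \text{on} & \Sigma =\partial M,
\end{array}
\label{E}
\end{equation}
with $M=\overline{\mathbb{B}^{n}}$. Guo and Wang \cite{GW} showed that for $1<q<n/(n-2)$ and $0<a\leq (n-2)/2$ all positive solutions are constant. Gu and Li \cite{GL} later reached the optimal range $a\leq 1/(q-1)$. The ball is the model case of the following conjecture, in which $\Pi $ is the second fundamental form.

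\begin{conjecture}
\label{pde}(\cite{W}) Let $(M^{n},g)$ be compact with $Ric\geq 0$ and $\Pi \geq 1$. If $1<q<n/(n-2)$ and $0<a\leq 1/(q-1)$, then every positive solution of (\ref{E}) is constant.
\end{conjecture}

Its purpose was geometric. It would give Beckner's inequalities on $M$, and in the limit $q\nearrow n/(n-2)$ an analogue of Bishop's volume bound.

\begin{conjecture}
\label{area}(\cite{W}) If $(M^{n},g)$ is compact and connected with $Ric\geq 0$ and $\Pi \geq 1$, then $|\Sigma |\leq |\mathbb{S}^{n-1}|$.
\end{conjecture}

Parts of Conjecture \ref{pde} are proved in \cite{GHW, C}. Its linearization is Escobar's conjecture $\sigma _{1}\geq 1$ for the first Steklov eigenvalue, which Xia and Xiong \cite{XX} proved under nonnegative sectional curvature. Under $Ric\geq 0$ both statements are false \cite{SWW, GH, JS}, and the counterexamples of \cite{SWW} are arbitrarily small perturbations of the ball. So the proposed route to Conjecture \ref{area} fails in every neighborhood of the model.

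Conjecture \ref{area} itself holds for $n=2$ by the Gauss--Bonnet theorem. Wang \cite{W} proved it for $n=3$ using Hersch's theorem, and for all $n$ when the sectional curvature is nonnegative. See also Xia and Zheng \cite{XZ} for an isoperimetric comparison when $n=3$.

Under the hypotheses of Conjecture \ref{area} the inradius $R=\max_{M}d(\cdot ,\Sigma )$ is at most $1$. Our main result confirms the conjecture in every dimension when $R$ is almost maximal.

\begin{theorem}
\label{main}For each $n\geq 2$ there is $\varepsilon (n)>0$ with the following property. Let $(M^{n},g)$ be a smooth compact connected Riemannian manifold with $Ric\geq 0$, $\Pi \geq 1$ and $R\geq 1-\varepsilon (n)$. Then
\begin{equation*}
|\Sigma |\leq |\mathbb{S}^{n-1}|,\qquad |M|\leq |\mathbb{B}^{n}|,
\end{equation*}
and equality holds in either inequality only if $M$ is isometric to $\overline{\mathbb{B}^{n}}$. The hypothesis on $R$ is satisfied whenever $M$ is sufficiently close to $\overline{\mathbb{B}^{n}}$ in the Gromov--Hausdorff distance.
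\end{theorem}

Nothing is assumed about the sectional curvature, the injectivity radius or the topology. We do not prove Conjecture \ref{area} in full: the case $R<1-\varepsilon (n)$ is not treated here. The constant $\varepsilon (n)$ comes from a compactness argument and is not explicit.

Compactness alone gives only $|\Sigma |\leq |\mathbb{S}^{n-1}|+o(1)$. To find the sign of the error we modify the boundary operator in (\ref{E}). Let $\phi $ solve
\begin{equation}
\Delta \phi =n\ \text{ on }M,\qquad \phi =\tfrac{1}{2}\ \text{ on }\Sigma ,  \label{tor}
\end{equation}
and put $h=\partial \phi /\partial \nu $, which is positive by the Hopf lemma. For $f\in C^{\infty }(\Sigma )$ with harmonic extension $u$ define
\begin{equation*}
\Lambda f=\frac{1}{h}\frac{\partial u}{\partial \nu },\qquad \Gamma (f_{1},f_{2})=\langle \nabla ^{\Sigma }f_{1},\nabla ^{\Sigma }f_{2}\rangle +\Lambda f_{1}\,\Lambda f_{2},\qquad \Gamma (f)=\Gamma (f,f).
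\end{equation*}
On the ball $\phi =|x|^{2}/2$ and $h=1$, so $\Lambda $ is the Dirichlet-to-Neumann operator. In general $\Lambda $ is self-adjoint on $L^{2}(\Sigma ,h\,d\sigma )$, with eigenvalues $0=\mu _{0}<\mu _{1}\leq \mu _{2}\leq \cdots $. Although it is nonlocal, it satisfies a sharp pointwise curvature inequality in the sense of Bakry and \'{E}mery \cite{BE}. No assumption on $R$ is needed for this.

\begin{theorem}
\label{grad}If $Ric\geq 0$ and $\Pi \geq 1$, then for all $f\in C^{\infty }(\Sigma )$
\begin{equation}
\Lambda \Gamma (f)\leq 2\Gamma (f,\Lambda f)-2\Gamma (f).  \label{BE}
\end{equation}
Consequently $\Gamma (e^{-t\Lambda }f)\leq e^{-2t}e^{-t\Lambda }\Gamma (f)$ for $t\geq 0$. Both are equalities for linear functions on $\overline{\mathbb{B}^{n}}$.
\end{theorem}

With this estimate we show that, near the ball, the first $n$ eigenvalues of $\Lambda $ determine the volume to first order. Put
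\begin{equation*}
D=\sum_{i=1}^{n}(\mu _{i}-1),\qquad \alpha =\frac{1}{n+2}.
\end{equation*}
We will see that every term of this sum is nonnegative.

\begin{theorem}
\label{asym}There are $\varepsilon ,C>0$ depending only on $n$ such that, if $Ric\geq 0$, $\Pi \geq 1$, $R\geq 1-\varepsilon $ and $|\Sigma |\geq (1-\varepsilon )|\mathbb{S}^{n-1}|$, then
\begin{equation}
\left\vert \frac{|M|}{|\mathbb{B}^{n}|}-1+\frac{D}{2}\right\vert \leq CD^{1+\alpha },\qquad \frac{|\Sigma |}{|\mathbb{S}^{n-1}|}\leq 1-\frac{n-1}{2(n+1)}D+CD^{1+\alpha }.  \label{exp}
\end{equation}
Moreover $D\rightarrow 0$ uniformly as $\varepsilon \rightarrow 0$.
\end{theorem}

Several ideas come from earlier work. Problem (\ref{tor}) was used in comparison geometry by Reilly \cite{Re} and Ros \cite{Ro}, and the function $P$ below is Weinberger's \cite{We}. Mapping by eigenfunctions is familiar from Petersen's pinching theorem \cite{P}. Combining a one-sided gradient bound with an $L^{2}$ Hessian bound is modelled on the splitting maps of Cheeger, Colding and Naber \cite{CC, CN}.

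Section 2 contains the proof of Theorem \ref{grad} and the other estimates that hold on every $M$. In Section 3 we derive (\ref{exp}) from a degree formula, assuming that $D$ and $\int_{M}P$ are small. In Section 4 we show that this assumption follows from our hypotheses, and we complete the proofs of Theorems \ref{main} and \ref{asym}.

\section{Analysis on $M$ and $\Sigma $}

From now on $M$ is smooth, compact and connected, with $Ric\geq 0$ and $\Pi \geq 1$. Any two points are joined by a minimizing geodesic which can meet $\Sigma $ only at its ends. Hence the Laplacian comparison theorem, the Bishop--Gromov theorem and the segment inequality of \cite{CC} hold on $M$, with their usual proofs. Positive constants $C,c$, and those implied by $O(\cdot )$, depend only on $n$. We write $\omega _{n}=|\mathbb{B}^{n}|$, and $\overline{F}$ denotes the average of $F$ over $M$. With $\phi $ as in (\ref{tor}) let
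\begin{equation*}
X=\nabla \phi ,\qquad E=\nabla ^{2}\phi -g,\qquad P=2\phi -|X|^{2}.
\end{equation*}
The tensor $E$ is trace free. By the Bochner formula
\begin{equation}
\nabla P=-2E(X),\qquad \Delta P=-2|E|^{2}-2Ric(X,X).  \label{P}
\end{equation}
On $\Sigma $ we have $X=h\nu $ and $\nabla ^{2}\phi (\nu ,\nu )=n-Hh$, where $H\geq n-1$ is the mean curvature. Thus
\begin{equation}
P=1-h^{2},\qquad \frac{\partial P}{\partial \nu }=2h(Hh-n+1)\geq -2(n-1)h(1-h)\quad \text{on }\Sigma .  \label{Pb}
\end{equation}
Green's formula gives, for smooth $F$,
\begin{equation}
\int_{\Sigma }hF=n\int_{M}F+\int_{M}\left( \tfrac{1}{2}-\phi \right) \Delta F.  \label{green}
\end{equation}
In particular $\int_{\Sigma }h=n|M|$.

\begin{lemma}
\label{torsion}We have $0\leq P\leq 1$, $0\leq \phi \leq 1/2$, $|X|\leq 1$ and $0<h\leq 1$. Moreover
\begin{equation}
\frac{1}{4}\int_{M}|\nabla P|^{2}\leq \int_{M}\left( |E|^{2}+Ric(X,X)\right) \leq (n-1)\int_{\Sigma }hP\leq n(n-1)\int_{M}P.  \label{EP}
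\end{equation}
\end{lemma}

The function $P$ is superharmonic, so it attains its minimum at a point of $\Sigma $, where $\partial P/\partial \nu \leq 0$. By (\ref{Pb}) we have $h\leq 1$ at that point, so $P\geq 0$ everywhere. Since $\phi \leq 1/2$, the other pointwise bounds follow. For (\ref{EP}) integrate (\ref{P}), use (\ref{Pb}) and $1-h\leq P$, and take $F=P$ in (\ref{green}). This proves Lemma \ref{torsion}.

\medskip

We now prove Theorem \ref{grad}. Let $u$ and $w$ be the harmonic extensions of $f$ and $\Lambda f$, so that $\partial u/\partial \nu =hw$. Fix $y\in \Sigma $ and freeze the value $b=w(y)$. Put $U=u-b\phi $ and
\begin{equation*}
Q=|\nabla U|^{2}+2bw-2b^{2}\phi .
\end{equation*}
Here $\Delta U$ is constant, and $\nabla ^{2}U=(\nabla ^{2}u-bE)-bg$ with the first term trace free. The Bochner formula gives
\begin{equation*}
\Delta Q=2|\nabla ^{2}u-bE|^{2}+2Ric(\nabla U,\nabla U)\geq 0.
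\end{equation*}
On $\Sigma $ we have $\nabla U=\nabla ^{\Sigma }f+h(w-b)\nu $, and therefore
\begin{equation*}
Q=|\nabla ^{\Sigma }f|^{2}+h^{2}(w-b)^{2}+2bw-b^{2}=\Gamma (f)-(1-h^{2})(w-b)^{2}\leq \Gamma (f),
\end{equation*}
with equality at $y$. So $Q$ lies below the harmonic extension of $\Gamma (f)$ and touches it at $y$. It follows that $h\Lambda \Gamma (f)\leq \partial Q/\partial \nu $ at $y$. At this point $\nabla U=\nabla ^{\Sigma }f$ and $\nabla ^{\Sigma }(h(w-b))=h\nabla ^{\Sigma }w$. Hence, at $y$,
\begin{eqnarray*}
\frac{1}{2}\frac{\partial Q}{\partial \nu } &=&h\langle \nabla ^{\Sigma }f,\nabla ^{\Sigma }w\rangle -\Pi (\nabla ^{\Sigma }f,\nabla ^{\Sigma }f)+hw\Lambda w-hw^{2} \\
&\leq &h\left( \Gamma (f,\Lambda f)-\Gamma (f)\right) ,
\end{eqnarray*}
because $\Pi \geq 1\geq h$. This is (\ref{BE}). For $f_{t}=e^{-t\Lambda }f$ it says that $(\partial _{t}+\Lambda )(e^{2t}\Gamma (f_{t}))\leq 0$. Since $\Lambda v\geq 0$ at a maximum point of $v$, the maximum principle gives the second inequality. On the ball $\Lambda x_{1}=x_{1}$ and $\Gamma (x_{1})=1$, so both are equalities for linear functions. Theorem \ref{grad} is proved.

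\medskip

For eigenfunctions we also need an integral inequality with remainder terms. Eigenfunctions are always extended harmonically to $M$.

\begin{lemma}
\label{reilly}Suppose $\Lambda u=\mu u$. Put $w=\mu u$, $Z=\nabla u-wX$ and $W=\nabla ^{2}u-wE$. Then
\begin{equation}
\int_{M}\left( |W|^{2}+Ric(Z,Z)+P|\nabla w|^{2}\right) +\int_{\Sigma }(1-h)|\nabla ^{\Sigma }u|^{2}\leq (\mu -1)\int_{\Sigma }h\Gamma (u).  \label{R}
\end{equation}
In particular $\mu _{1}\geq 1$.
\end{lemma}

On $\Sigma $ we have $Z=\nabla ^{\Sigma }u$, which is tangential. Integrating the divergence of $\nabla _{Z}Z-(\operatorname{div}Z)Z$ gives
\begin{equation*}
\int_{M}\left( \operatorname{tr}(\nabla Z\circ \nabla Z)-(\operatorname{div}Z)^{2}+Ric(Z,Z)\right) +\int_{\Sigma }\Pi (Z,Z)=0.
\end{equation*}
Since $\nabla _{Y}Z=W(Y)-wY-\langle \nabla w,Y\rangle X$ and $\operatorname{tr}W=0$,
\begin{equation*}
\operatorname{tr}(\nabla Z\circ \nabla Z)-(\operatorname{div}Z)^{2}=|W|^{2}-2W(X,\nabla w)-(n-1)\operatorname{div}(w^{2}X).
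\end{equation*}
By (\ref{P}), $2W(X,\nabla w)=\mu \langle X,\nabla |\nabla u|^{2}\rangle +w\langle \nabla w,\nabla P\rangle $. We integrate this by parts, using $\partial w/\partial \nu =\mu hw$ and $\mu \int_{M}|\nabla u|^{2}=\int_{\Sigma }hw^{2}$:
\begin{eqnarray*}
2\int_{M}W(X,\nabla w) &=&\mu \int_{\Sigma }h\left( |\nabla ^{\Sigma }u|^{2}+h^{2}w^{2}+Pw^{2}\right) -n\int_{\Sigma }hw^{2}-\int_{M}P|\nabla w|^{2} \\
&=&\mu \int_{\Sigma }h\Gamma (u)-n\int_{\Sigma }hw^{2}-\int_{M}P|\nabla w|^{2}.
\end{eqnarray*}
Combining these formulas we get
\begin{equation*}
\int_{M}\left( |W|^{2}+Ric(Z,Z)+P|\nabla w|^{2}\right) +\int_{\Sigma }\Pi (Z,Z)=\mu \int_{\Sigma }h\Gamma (u)-\int_{\Sigma }hw^{2}.
\end{equation*}
Subtracting $\int_{\Sigma }h|\nabla ^{\Sigma }u|^{2}$ from both sides and using $\Pi \geq 1$ proves Lemma \ref{reilly}.

\medskip

The next lemma collects some rough estimates. The diameter bound comes from comparing a lower bound for the Neumann eigenvalue with Cheng's upper bound \cite{Ch}, in the spirit of Fujitani's compactness argument \cite{F}.

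\begin{lemma}
\label{rough}We have $\operatorname{diam}M\leq C$, and the following hold for Lipschitz functions $F$.

\begin{enumerate}
\item[(a)] $(n-1)\int_{M}(F-\overline{F})^{2}\leq \int_{M}|\nabla F|^{2}$.

\item[(b)] If $F$ is smooth, $\Delta F\geq -b$ for a constant $b\geq 0$, and $\partial F/\partial \nu \leq 0$, then $\max F\leq \overline{F}+Cb$.

\item[(c)] $\int_{M}F^{2}\leq t\int_{M}|\nabla F|^{2}+Ct^{-n/2}|M|^{-1}\left( \int_{M}|F|\right) ^{2}$ for $0<t\leq 1$.

\item[(d)] If $|M|\geq \omega _{n}/2$, then $\int_{\Sigma }|F|\leq C\int_{M}(|F|+|\nabla F|)$.
\end{enumerate}
\end{lemma}

Let $F$ be a Neumann eigenfunction with eigenvalue $\lambda >0$. Reilly's formula and $|X|\leq 1$ give
\begin{eqnarray*}
\lambda \int_{M}|\nabla F|^{2} &\geq &\int_{M}|\nabla ^{2}F|^{2}+\int_{\Sigma }h|\nabla F|^{2} \\
&=&\int_{M}\left( |\nabla ^{2}F|^{2}+2\nabla ^{2}F(X,\nabla F)+n|\nabla F|^{2}\right) \geq (n-1)\int_{M}|\nabla F|^{2}.
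\end{eqnarray*}
This is (a). If $d(x_{1},x_{2})=\ell =\operatorname{diam}M$, the two functions $(1-2d(x_{i},\cdot )/\ell )_{+}$ are positive on disjoint sets. By the Bishop--Gromov theorem their Rayleigh quotients are at most $2^{n+4}/\ell ^{2}$. Hence (a) implies $\ell \leq C$.

Let $K_{t}$ be the Neumann heat kernel. The Harnack inequality of Li and Yau \cite{LY}, valid for $Ric\geq 0$ and convex boundary, states that
\begin{equation*}
K_{s}(x,y)\leq K_{t}(x,z)\,(t/s)^{n/2}e^{d(y,z)^{2}/(4(t-s))},\qquad 0<s<t.
\end{equation*}
As $K_{t}(x,\cdot )$ has integral $1$ and the diameter is bounded, we obtain $K_{1}\geq c/|M|$, and $K_{t}\leq Ct^{-n/2}/|M|$ for $t\leq 1$. Under the hypotheses of (b), $\partial _{t}(K_{t}F)\geq -b$. Thus
\begin{equation*}
F\leq K_{1}F+b\leq c\overline{F}+(1-c)\max F+b,
\end{equation*}
which gives (b). Part (c) follows from the upper bound on $K_{t}$ and the spectral inequality $\int_{M}F(F-K_{t}F)\leq t\int_{M}|\nabla F|^{2}$.

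For (d), let $y\in \Sigma $ and let $\theta $ be an inward unit vector at $y$. Let $\ell (\theta )\leq C$ be the length for which the geodesic $\gamma _{\theta }$ stays in $M$ and minimizes. Bishop's inequality gives $n|M|\leq \int \ell (\theta )^{n}d\theta $. So for some $c>0$ the set of $\theta $ with $\ell (\theta )>c$ and $|\langle \theta ,\nu \rangle |>c$ has measure at least $c$. For such $\theta $
\begin{equation*}
|F(y)|\leq \int_{0}^{c}\left( c^{-1}|F|+|\nabla F|\right) (\gamma _{\theta }(t))\,dt,
\end{equation*}
where by approximation we may take $F$ smooth. The map $(y,\theta ,t)\mapsto \gamma _{\theta }^{\prime }(t)$ is injective, and by Santal\'{o}'s formula it carries $|\langle \theta ,\nu \rangle |\,d\sigma \,d\theta \,dt$ to the Liouville measure. Integrating in $\theta $ and $y$ gives (d). This proves Lemma \ref{rough}.

\section{An asymptotic formula for the volume}

Let $\delta =D+\int_{M}P$. The goal of this section is the following.

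\begin{proposition}
\label{local}There is $\delta _{0}(n)>0$ with the following property. If $M$ is orientable, $\frac{1}{2}\omega _{n}\leq |M|\leq \frac{3}{2}\omega _{n}$ and $\delta \leq \delta _{0}$, then $\delta \leq CD$ and (\ref{exp}) holds. If in addition $D=0$, then $M$ is isometric to $\overline{\mathbb{B}^{n}}$.
\end{proposition}

Suppose first that $\delta =0$. Then $P\equiv 0$, so $h\equiv 1$ and $H\equiv n-1$ by (\ref{Pb}), and $|\Sigma |=n|M|$. This is the equality case of the inequality $\int_{\Sigma }1/H\geq \frac{n}{n-1}|M|$ of Ros \cite{Ro}, which occurs only for Euclidean balls. Hence $M$ is the unit ball. It remains to prove $\delta \leq CD$ and (\ref{exp}) when $0<\delta \leq \delta _{0}$.

Choose eigenfunctions $\Lambda u_{i}=\mu _{i}u_{i}$, $1\leq i\leq n$, so that the matrix $G=(\langle \nabla u_{i},\nabla u_{j}\rangle )$ has average $\overline{G}=I$. Let
\begin{equation*}
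\Phi =(u_{1},\cdots ,u_{n}):M\rightarrow \mathbb{R}^{n},\qquad J=\det d\Phi ,
\end{equation*}
with $M$ oriented so that $\overline{J}\geq 0$. Note that $J^{2}=\det G$ and
\begin{equation}
\int_{\Sigma }h\left( |\Phi |^{2}-1\right) =|M|\sum_{i=1}^{n}\left( \frac{1}{\mu _{i}}-1\right) =-D|M|+O(D^{2}).  \label{norm}
\end{equation}

\begin{lemma}
\label{sup}For every unit vector $\xi \in \mathbb{R}^{n}$ the function $f=\sum \xi _{i}u_{i}$ satisfies $\Gamma (f)\leq 1+C\delta $ on $\Sigma $. Moreover $G\leq (1+C\delta )I$ and $|\Phi |\leq C$ on $M$, and $\int_{M}|\nabla ^{2}\Phi |^{2}\leq C\delta $.
\end{lemma}

Let $S=\max_{\Sigma }\sum_{i}\Gamma (u_{i})$. By the Cauchy--Schwarz inequality $\Gamma (f)\leq S$ and $\Gamma (\Lambda f-f)\leq D^{2}S$. By the maximum principle $(\mu _{i}u_{i})^{2}\leq S$ on $M$. In Lemma \ref{reilly} we have $\nabla ^{2}u=W+wE$ and $\nabla u=Z+wX$. So (\ref{R}), applied to each $u_{i}$, and (\ref{EP}) give
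\begin{equation}
\int_{M}\left( |\nabla ^{2}f|^{2}+Ric(\nabla f,\nabla f)\right) \leq C\delta S.  \label{hess}
\end{equation}
On $\Sigma $ we have $\Gamma (f)=|\nabla f|^{2}+P(\Lambda f)^{2}$. Taking $F=|\nabla f|^{2}$ in (\ref{green}) and using (\ref{hess}) and (\ref{EP}), we find
\begin{equation*}
\int_{\Sigma }h\Gamma (f)\leq n|M|+C\delta S.
\end{equation*}
By (\ref{green}) the harmonic extension $v$ of $\Gamma (f)$ therefore has $\overline{v}\leq 1+C\delta S$. By Theorem \ref{grad}
\begin{equation*}
\Lambda \Gamma (f)\leq 2\Gamma (f,\Lambda f-f)\leq 2DS.
\end{equation*}
Thus Lemma \ref{rough}(b) applies to $v-2DS\phi $ with $b=2nDS$, and it gives $\max v\leq 1+C\delta S$. Letting $\xi $ run through the coordinate vectors, we get $S\leq n+C\delta S$. Hence $S\leq 2n$ if $\delta _{0}$ is small. Finally $|\nabla f|^{2}\leq v$ on $M$, since $|\nabla f|^{2}$ is subharmonic. This proves Lemma \ref{sup}.

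\medskip

All errors will be measured by the bounded Lipschitz function
\begin{equation*}
e=|G-I|+|J-1|+P+\delta .
\end{equation*}
The Poincar\'{e} inequality alone would bound $\int_{M}e^{2}$ by $C\delta $, which is the size of the main term. The one-sided bound of Lemma \ref{sup} gives a higher power.

\begin{lemma}
\label{error}We have $\int_{M}e^{2}+\int_{\Sigma }e^{2}\leq C\delta ^{1+\alpha }$.
\end{lemma}

The matrix $(1+C\delta )I-G$ is nonnegative and its average is $C\delta I$. Hence $\int_{M}|G-I|\leq C\delta $. Since $\big||J|-1\big|\leq |J^{2}-1|\leq C|G-I|$, the integrals of $\big||J|-1\big|$ and of its square are $O(\delta )$.

Next, $|\nabla G|+|\nabla J|\leq C|\nabla ^{2}\Phi |$, so Lemma \ref{rough}(a) gives $\int_{M}(J-\overline{J})^{2}\leq C\delta $. As $\overline{J}\geq 0$, it follows that $|\overline{J}-1|\leq C\sqrt{\delta }$, and then $\int_{M}(J-1)^{2}\leq C\delta $. So the set $\{J<0\}$ has volume $O(\delta )$, and $\int_{M}|J-1|\leq C\delta $. Together with (\ref{EP}) we have shown that
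\begin{equation*}
\int_{M}e\leq C\delta ,\qquad \int_{M}|\nabla e|^{2}\leq C\delta .
\end{equation*}
Lemma \ref{rough}(c) with $t=\delta ^{2\alpha }$ now gives $\int_{M}e^{2}\leq C\delta ^{1+2\alpha }$. By Lemma \ref{rough}(d),
\begin{equation*}
\int_{\Sigma }e^{2}\leq C\int_{M}\left( e^{2}+e|\nabla e|\right) \leq C\delta ^{1+\alpha }.
\end{equation*}
This proves Lemma \ref{error}.

\medskip

We have $J=1+\frac{1}{2}\operatorname{tr}(G-I)+O(e^{2})$ on $M$. Where $e$ is small this is the Taylor expansion of $\sqrt{\det G}$, and elsewhere it holds because all terms are bounded. Since $\overline{G}=I$,
\begin{equation}
\int_{M}J=|M|+O(\delta ^{1+\alpha }).  \label{J}
\end{equation}
Let $\nu ,\tau _{1},\cdots ,\tau _{n-1}$ be a positive orthonormal frame along $\Sigma $, and put
\begin{equation*}
j=\det \left( \Phi ,d\Phi (\tau _{1}),\cdots ,d\Phi (\tau _{n-1})\right) .
\end{equation*}
The boundary condition gives $d\Phi (\nu )=(h\mu _{i}u_{i})_{i}=\Phi +O(e)$. Also $|d\Phi (\tau )|^{2}=1+O(e)$ for every unit vector $\tau $, because $d\Phi ^{T}d\Phi $ and $G$ have the same eigenvalues. Therefore, on $\Sigma $,
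\begin{equation}
|\Phi |^{2}=1+O(e),\qquad j=J+O(e)=h+O(e),\qquad |\nabla ^{\Sigma }\Phi |^{2}=n-1+O(e).  \label{bd}
\end{equation}

We do not know that $\Phi $ is nonzero on $\Sigma $, so we use its degree in an averaged form. Let $N(y)\in \mathbb{Z}$ be the degree of $\Phi $ at a point $y\notin \Phi (\Sigma )$. The area formula and Stokes' theorem give, for every smooth vector field $Y$ on $\mathbb{R}^{n}$,
\begin{equation}
\int_{\mathbb{R}^{n}}N\operatorname{div}Y=\int_{M}(\operatorname{div}Y)(\Phi )\,J=\int_{\Sigma }\det \left( Y(\Phi ),d\Phi (\tau _{1}),\cdots ,d\Phi (\tau _{n-1})\right) .  \label{deg}
\end{equation}
By (\ref{bd}) and Lemma \ref{error}, the set $\Sigma \cap \{|\Phi |<1/2\}$ has area $O(\delta ^{1+\alpha })$. Taking $Y$ supported in $B=\{|y|<1/2\}$, we see that the total variation of $N$ in $B$ is $O(\delta ^{1+\alpha })$. By the $L^{1}$ Poincar\'{e} inequality on $B$ there is a constant $k$ with
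\begin{equation*}
\int_{B}|N-k|\leq C\delta ^{1+\alpha }.
\end{equation*}
Replacing $k$ by the nearest integer at most doubles the integrand, so we may assume $k\in \mathbb{Z}$.

Fix a smooth function $\eta $ with $\eta (s)=s^{-n/2}$ for $s\geq 1/5$. The divergence of $\eta (|y|^{2})y$ is supported in $B$ and has integral $n\omega _{n}$. Using (\ref{deg}) with this field and with $Y=y$, and then (\ref{J}), we obtain
\begin{equation*}
\int_{\Sigma }\eta (|\Phi |^{2})\,j=kn\omega _{n}+O(\delta ^{1+\alpha }),\qquad \int_{\Sigma }j=n|M|+O(\delta ^{1+\alpha }).
\end{equation*}
By (\ref{bd}), $\left( 1-\eta (|\Phi |^{2})\right) j=\frac{n}{2}h\left( |\Phi |^{2}-1\right) +O(e^{2})$. Subtracting the two formulas and using (\ref{norm}) gives
\begin{equation}
|M|-k\omega _{n}=-\frac{D}{2}|M|+O(\delta ^{1+\alpha }).  \label{vol}
\end{equation}
For small $\delta _{0}$ the hypothesis on $|M|$ forces $k=1$.

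To estimate the area, sum (\ref{R}) over $u_{1},\cdots ,u_{n}$. By Lemma \ref{sup},
\begin{equation*}
\int_{M}P|\nabla \Phi |^{2}+\int_{\Sigma }(1-h)|\nabla ^{\Sigma }\Phi |^{2}\leq nD|M|(1+C\delta ).
\end{equation*}
Here $P\leq e$, $1-h\leq e$ and $|\nabla \Phi |^{2}=n+O(e)$. So (\ref{bd}) and Lemma \ref{error} yield
\begin{equation}
n\int_{M}P+(n-1)\int_{\Sigma }(1-h)\leq nD|M|+C\delta ^{1+\alpha }.  \label{sum}
\end{equation}
In particular $\delta \leq CD+C\delta ^{1+\alpha }$, and hence $\delta \leq CD$ if $\delta _{0}$ is small. Now (\ref{vol}) is the first estimate in (\ref{exp}). By (\ref{EP}),
\begin{equation*}
n\int_{M}P\geq \int_{\Sigma }h(1+h)(1-h)\geq 2\int_{\Sigma }(1-h)-3\int_{\Sigma }e^{2}.
\end{equation*}
Thus (\ref{sum}) implies $(n+1)\int_{\Sigma }(1-h)\leq nD|M|+CD^{1+\alpha }$, and
\begin{equation*}
|\Sigma |=n|M|+\int_{\Sigma }(1-h)\leq n\omega _{n}\left( 1-\frac{D}{2}+\frac{D}{n+1}\right) +CD^{1+\alpha }.
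\end{equation*}
This is the second estimate in (\ref{exp}). Proposition \ref{local} is proved.

\section{Back to $\overline{\mathbb{B}^{n}}$}

To verify the hypotheses of Proposition \ref{local} we use the theory of noncollapsed limits. A compact $n$-manifold with $Ric\geq 0$ and convex boundary, with its volume measure $\mathcal{H}^{n}$, is a noncollapsed $\mathrm{RCD}(0,n)$ space \cite{H}. We need two results of De Philippis and Gigli \cite{DG} about such spaces, which extend theorems of Cheeger and Colding.

\begin{enumerate}
\item[(i)] A sequence with bounded diameters has a Gromov--Hausdorff convergent subsequence. If the volumes tend to $0$, the limit has Hausdorff dimension at most $n-1$. Otherwise the limit is a noncollapsed $\mathrm{RCD}(0,n)$ space, and the measures $\mathcal{H}^{n}$ converge.

\item[(ii)] In such a space $\mathcal{H}^{n}(B(o,r))\leq \omega _{n}r^{n}$. If equality holds, then $\overline{B}(o,r/2)$ is isometric to a closed Euclidean ball.
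\end{enumerate}

\begin{proposition}
\label{limit}Let $M_{k}$ be a sequence of manifolds as above, with inradii $R_{k}\rightarrow 1$ and $\liminf |\Sigma _{k}|\geq |\mathbb{S}^{n-1}|$. Then $|M_{k}|\rightarrow \omega _{n}$, $\int_{M_{k}}P\rightarrow 0$ and $D_{k}\rightarrow 0$.
\end{proposition}

We often drop the index $k$, and we pass to subsequences freely. The proof has four steps.

\medskip

\textbf{Step 1}. $\overline{P}\rightarrow 0$.

Let $p$ be at distance $R$ from $\Sigma $. By the Laplacian comparison theorem $\phi -d(p,\cdot )^{2}/2$ is subharmonic on $B(p,R)$. Hence $0\leq P(p)\leq 2\phi (p)\leq 1-R^{2}$. Choose $\epsilon _{k}\in (0,1]$ with $1-R_{k}^{2}\leq \epsilon _{k}\rightarrow 0$, and let
\begin{equation*}
L=-\log (P+\epsilon ).
\end{equation*}
By (\ref{P}) and (\ref{Pb}), $\Delta L\geq |\nabla L|^{2}$ and $\partial L/\partial \nu \leq 2(n-1)h$. Integrating gives $\int_{M}|\nabla L|^{2}\leq 2n(n-1)|M|$. So by Lemma \ref{rough}(a) the average of $(L-\overline{L})^{2}$ is at most $2n$. Lemma \ref{rough}(b), applied to $L-2(n-1)\phi $, gives $\overline{L}\geq L(p)-C\rightarrow \infty $. By Chebyshev's inequality
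\begin{equation*}
\overline{P}\leq \exp (-\overline{L}/2)+8n/\overline{L}^{2}\rightarrow 0.
\end{equation*}
As $|M|\leq C$, we get $\int_{M}P\rightarrow 0$. Then $\int_{M}|E|^{2}\rightarrow 0$ by (\ref{EP}).

\medskip

\textbf{Step 2}. $\liminf |M_{k}|\geq \omega _{n}$.

Let $\beta $ be the average of $P$ over $\Sigma $ with respect to $d\sigma $. Escobar \cite{Es} proved that the first nonzero Steklov eigenvalue exceeds $1/2$ when $Ric\geq 0$ and $\Pi \geq 1$. With (\ref{EP}) and Step 1 this gives
\begin{equation*}
\int_{\Sigma }(P-\beta )^{2}\leq 2\int_{M}|\nabla P|^{2}=o(|M|).
\end{equation*}
Since $\int_{\Sigma }h^{2}\leq n|M|$, it follows that
\begin{equation*}
n|M|\beta \leq \int_{\Sigma }hP+\int_{\Sigma }h|P-\beta |=o(|M|).
\end{equation*}
Thus $\beta \rightarrow 0$. The claim follows from $n|M|=\int_{\Sigma }h\geq \int_{\Sigma }h^{2}=(1-\beta )|\Sigma |$.

\medskip

\textbf{Step 3}. $M_{k}\rightarrow \overline{\mathbb{B}^{n}}$, $|M_{k}|\rightarrow \omega _{n}$ and $\phi _{k}\rightarrow |x|^{2}/2$.

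By (i), $M_{k}$ converges to a noncollapsed space $M_{\infty }$ with $\mathcal{H}^{n}(M_{\infty })=\lim |M_{k}|\geq \omega _{n}$. The $1$-Lipschitz functions $\phi _{k}$ converge uniformly to some $\phi _{\infty }:M_{\infty }\rightarrow \lbrack 0,1/2]$. For almost every pair $z,z^{\prime }\in M_{k}$ there is a unique minimizing geodesic between them. Let $\mathcal{E}(z,z^{\prime })$ be the integral of $|E|$ along it. The segment inequality gives
\begin{equation}
\int_{M}\int_{M}\mathcal{E}\leq C\int_{M}|E|\rightarrow 0.  \label{seg}
\end{equation}
Balls of radius $r\leq 1$ in $M_{k}$ have volume at least $cr^{n}$. So every pair of points of $M_{\infty }$ is a limit of pairs along which $\mathcal{E}\rightarrow 0$. Consequently it is joined by a unit speed minimizing geodesic $\gamma $ with $(\phi _{\infty }\circ \gamma )^{\prime \prime }=1$. If $o$ is a minimum point of $\phi _{\infty }$, we conclude that
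\begin{equation}
d(o,y)^{2}\leq 2\phi _{\infty }(y)\leq 1\qquad \text{for all }y\in M_{\infty }.  \label{rad}
\end{equation}
By (ii) and the Bishop--Gromov inequality, $\mathcal{H}^{n}(M_{\infty })=\mathcal{H}^{n}(B(o,1))=\omega _{n}$, and $\overline{B}(o,1/2)$ is Euclidean.

Let $\Psi _{s}:M\rightarrow M$, $0\leq s\leq 1$, be the flow of $-X$. It is injective, with Jacobian $\exp (-ns)$. For almost every $(z,z^{\prime },s)$ the first variation formula shows that $\ell (s)=d(\Psi _{s}z,\Psi _{s}z^{\prime })$ satisfies $|\ell ^{\prime }+\ell |\leq \mathcal{E}(\Psi _{s}z,\Psi _{s}z^{\prime })$. Also $\partial _{s}(\phi \circ \Psi _{s})=(P-2\phi )\circ \Psi _{s}$. With $\kappa =\exp (-1)$, it follows from (\ref{seg}) and Step 1 that
\begin{equation*}
\int_{M}\int_{M}\left\vert d(\Psi _{1}z,\Psi _{1}z^{\prime })-\kappa \,d(z,z^{\prime })\right\vert \rightarrow 0,\qquad \int_{M}\left\vert \phi \circ \Psi _{1}-\kappa ^{2}\phi \right\vert \rightarrow 0.
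\end{equation*}
Given finitely many points $y_{i}\in M_{\infty }$, we can therefore approximate them by points of $M_{k}$ at which all these errors tend to $0$. Their images under $\Psi _{1}$ subconverge to points $y_{i}^{\prime }$ with
\begin{equation*}
d(y_{i}^{\prime },y_{l}^{\prime })=\kappa \,d(y_{i},y_{l}),\qquad 2\phi _{\infty }(y_{i}^{\prime })\leq \kappa ^{2}.
\end{equation*}
By (\ref{rad}) the points $y_{i}^{\prime }$ lie in the Euclidean ball $\overline{B}(o,1/2)$. So every finite subset of $M_{\infty }$ embeds isometrically in $\mathbb{R}^{n}$. By a diagonal argument $M_{\infty }$ itself embeds, with $o\mapsto 0$. Its image is a closed subset of $\overline{\mathbb{B}^{n}}$ of full measure, hence all of $\overline{\mathbb{B}^{n}}$. Along each radius $\phi _{\infty }^{\prime \prime }=1$, $\phi _{\infty }(0)\geq 0$, $\phi _{\infty }^{\prime }(0)\geq 0$ and $\phi _{\infty }(1)\leq 1/2$. This forces $\phi _{\infty }=|x|^{2}/2$.

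\medskip

\textbf{Step 4}. $D_{k}\rightarrow 0$.

The measures $h\,d\sigma $ converge weakly to a measure $m$ of mass $n\omega _{n}$. It is supported on $\{\phi _{\infty }=1/2\}=\mathbb{S}^{n-1}$. Let $y_{k}\in M_{k}\setminus \Sigma _{k}$ converge to $y\in \mathbb{B}^{n}$, and write $r=d(y_{k},\cdot )$ and $\rho =\frac{1}{2}-\phi $. Then $2n-\Delta r^{2}$ is a nonnegative measure on $M\setminus \Sigma $, and
\begin{equation*}
0\leq \int_{M\setminus \Sigma }\rho \,(2n-\Delta r^{2})=2n\int_{M}\rho +n\int_{M}r^{2}-\int_{\Sigma }hr^{2}\longrightarrow 2\int \langle x,y\rangle \,dm(x).
\end{equation*}
Since $y$ is arbitrary, $\int x\,dm=0$. Hence the limit is zero for every $y$.

Choose interior points $o_{k}\rightarrow 0$ and $y_{i,k}\rightarrow e_{i}/2$, where $e_{1},\cdots ,e_{n}$ is the standard basis. For $\xi \in \mathbb{R}^{n}$ let
\begin{equation*}
f_{\xi }=\sum_{i=1}^{n}\xi _{i}\left( d(o_{k},\cdot )^{2}-d(y_{i,k},\cdot )^{2}+\tfrac{1}{4}\right) .
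\end{equation*}
These functions are uniformly Lipschitz and converge uniformly to $\langle \xi ,x\rangle $. By what we just proved, $\int \rho \,|\Delta f_{\xi }|\rightarrow 0$. Let $\chi $ be a smooth function on $[0,1/2]$ which vanishes near $1/2$. Then $|\chi (\phi )|$ is bounded by a multiple of $\rho $, and $\Delta \chi (\phi )=n\chi ^{\prime }(\phi )+(2\phi -P)\chi ^{\prime \prime }(\phi )$. Therefore
\begin{equation*}
\int_{M}\chi (\phi )|\nabla f_{\xi }|^{2}=\frac{1}{2}\int_{M}f_{\xi }^{2}\,\Delta \chi (\phi )+o(1)\longrightarrow |\xi |^{2}\int_{\mathbb{B}^{n}}\chi (|x|^{2}/2).
\end{equation*}
Letting $\chi \nearrow 1$ and using the Lipschitz bound, we get $\int_{M}|\nabla f_{\xi }|^{2}\rightarrow \omega _{n}|\xi |^{2}$.

Let $\widetilde{f}_{\xi }$ be $f_{\xi }$ minus its mean with respect to $h\,d\sigma $. This mean tends to $0$, so
\begin{equation*}
\int_{\Sigma }h\widetilde{f}_{\xi }^{\,2}\rightarrow A(\xi ):=\int \langle \xi ,x\rangle ^{2}\,dm.
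\end{equation*}
Since $\mu _{1}\geq 1$, we have $A(\xi )\leq \omega _{n}|\xi |^{2}$. But the quadratic form $A$ has trace $n\omega _{n}$, so $A(\xi )=\omega _{n}|\xi |^{2}$. The min-max principle on the space $\{\widetilde{f}_{\xi }\}$ now gives $\mu _{n}\rightarrow 1$. This proves Proposition \ref{limit}.

\medskip

We can now prove Theorem \ref{main}. It is enough to treat orientable $M$, because the orientable double cover has the same inradius and twice the boundary area. Since $n|M|=\int_{\Sigma }h\leq |\Sigma |$, it is also enough to treat the area. If no $\varepsilon (n)$ worked, there would be orientable $M_{k}$, none isometric to the ball, with $R_{k}\rightarrow 1$ and $|\Sigma _{k}|\geq |\mathbb{S}^{n-1}|$. By Proposition \ref{limit} we may apply Proposition \ref{local} for large $k$, and (\ref{exp}) gives
\begin{equation*}
\frac{n-1}{2(n+1)}D_{k}\leq CD_{k}^{1+\alpha }.
\end{equation*}
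As $D_{k}\rightarrow 0$, we must have $D_{k}=0$ for large $k$. Then $M_{k}$ is the unit ball, a contradiction.

For the last assertion of Theorem \ref{main}, suppose $M_{k}\rightarrow \overline{\mathbb{B}^{n}}$. By (i) the volume measures converge. A ball of radius $r$ centered on $\Sigma _{k}$ has volume at most $\omega _{n}r^{n}/2$ by Bishop's inequality. So points of $\Sigma _{k}$ cannot accumulate in the open ball, and $R_{k}\rightarrow 1$.

Finally, let $M$ satisfy the hypotheses of Theorem \ref{asym} with $\varepsilon $ small. Then $M$ is orientable, for otherwise its double cover would violate Theorem \ref{main}. By Proposition \ref{limit}, $|M|\rightarrow \omega _{n}$ and $\delta \rightarrow 0$ uniformly as $\varepsilon \rightarrow 0$. Theorem \ref{asym} now follows from Proposition \ref{local}.

\end{document}
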